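\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\ff{{\mathcal F}}
\def\eps{\varepsilon}
\def\d{\,{\mathrm{d}}}
\def\Ran{\operatorname{Ran}}
\def\Dom{\operatorname{Dom}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}

\newenvironment{definition}{\vskip3pt\noindent\textbf{Definition.}\ \slshape}{\vskip3pt}
\newenvironment{remark}{\vskip3pt\noindent\textbf{Remark.}\ }{\vskip3pt}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Strong annihilating pairs for spectral transforms]{Strong annihilating pairs for Sturm-Liouville and elliptic spectral transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Amrein-Berthier-Benedicks uncertainty principle needs no group of symmetries: it holds for the spectral transforms of differential operators with variable coefficients. Our first result is an inequality of Nazarov type for one-dimensional Schr\"odinger operators with a bounded or Bessel-type potential. Its constant depends only on the sizes of the two sets and of the potential. It applies to the Jacobi transform and to distorted Fourier transforms. Our second result is a qualitative version, in any dimension, on manifolds of bounded geometry.
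\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle forbids a function and its Fourier transform to be both sharply localized. One of its best known forms, due to Benedicks \cite{Be} and to Amrein and Berthier \cite{AB}, says that a non-zero function and its Fourier transform cannot both vanish outside sets of finite measure; see \cite{HJ} for an account of the subject. The Fourier transform is the eigenfunction expansion of the Laplacian, and the same question makes sense for the expansion attached to any self-adjoint operator. This paper answers it for differential operators with variable coefficients.

\medskip

To describe the results we fix some notation. Let $H$ be a self-adjoint operator on $L^2(X)$, where $X$ is the line, the half-line or a manifold, and let $Q$ be an orthogonal projection that commutes with $H$. We write $\norm{f}$ for the norm in $L^2(X)$ and $\norm{f}_\Omega$ for the norm in $L^2(\Omega)$.

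\begin{definition}
Let $S\subset X$ be measurable. We call $(S,Q)$ a \emph{strong annihilating pair} if there is a constant $C(S,Q)$ such that, for every $f\in L^2(X)$,
\begin{equation}\label{eq:sap}
\norm{f}\le C(S,Q)\big(\norm{f}_{S^c}+\norm{f-Qf}\big).
\end{equation}
\end{definition}

The example to keep in mind is $Q=\ff^{-1}\chi_\Sigma\ff$, where $\ff$ is a unitary transform that diagonalizes $H$. Then $\norm{f-Qf}=\norm{\ff f}_{\Sigma^c}$. If the kernel of $\ff$ is bounded by $B$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:sigma}
\norm{Qf}_\infty^2\le\sigma\norm{f}^2\qquad\text{for all }f\in L^2(X),
\end{equation}
with $\sigma=B^2|\Sigma|$. So \eqref{eq:sigma} expresses that the spectral set has finite measure.

When $\sigma|S|<1$, inequality \eqref{eq:sap} is immediate. For larger sets it can fail: the Walsh transform has a bounded kernel and fixes $\chi_{[0,1]}$. To our knowledge, the existing proofs for large sets rest on a symmetry of the transform or on analyticity. Amrein and Berthier use translations. Benedicks uses periodization, and so does Nazarov \cite{Na}, who obtained the optimal constant $Ce^{C|S||\Sigma|}$ on the line; Jaming \cite{Ja} extended this bound to $\R^d$. For the Fourier-Bessel transform, Ghobber and Jaming \cite{GJ1} replaced translations by dilations, and in \cite{GJ2} they treated other kernels that are homogeneous under dilations. Their argument for large sets gives no estimate of the constant. For some Lie groups, see \cite{PS}. For variable coefficients there are spectral inequalities, such as those of \cite{BM}, but they require $\Sigma$ to be bounded and their constants grow with $\sup\Sigma$.

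\medskip

Our first result needs no symmetry, no smoothness and no bound on $\Sigma$. Let $X=\R$ or $X=\R^+=(0,\infty)$, and let $V$ be a real measurable function with
\begin{equation}\label{eq:V}
|V(x)|\le M\ \text{ if }X=\R,\qquad |V(x)|\le M+Ax^{-2}\ \text{ if }X=\R^+.
\end{equation}
By a \emph{realization} of $-\mathrm{d}^2/\mathrm{d}x^2+V$ we mean a self-adjoint operator $H$ such that every $u\in\Dom H$ belongs to $W^{2,2}_{\rm loc}(X)$ and satisfies $Hu=-u''+Vu$. The boundary condition plays no role.

\medskip

\noindent{\bf Theorem A.}\\
{\sl Let $V$ satisfy \eqref{eq:V} and let $H\ge0$ be a realization of $-\mathrm{d}^2/\mathrm{d}x^2+V$. Let $Q$ be an orthogonal projection that commutes with $H$ and satisfies \eqref{eq:sigma}. Let $|S|<\infty$ and put $N=2+(\sigma+\sqrt M)|S|$. Then, for every $f\in L^2(X)$,
$$
\norm{f}\le e^{CN^2\log N}\big(\norm{f}_{S^c}+\norm{f-Qf}\big).
$$
The constant $C$ depends only on $A$, and is absolute if $X=\R$.}

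\medskip

In particular, any two sets of finite Lebesgue measure are strongly annihilating for the Jacobi transform, and for the distorted sine transform of any bounded integrable potential. As in Nazarov's theorem, the constant depends on the sets only through their measures (Corollaries \ref{cor:jacobi} and \ref{cor:short}).

Our second result holds in every dimension. We write $\norm{T}_{\rm ess}$ for the distance from an operator $T$ to the compact operators.

\medskip

\noindent{\bf Theorem B.}\\
{\sl Let $X$ be a connected Riemannian manifold of bounded geometry and let $H=-\Delta+V$, where $V$ is real, smooth and bounded together with its derivatives. Let $Q$ be an orthogonal projection that commutes with $H$, and let $|S|<\infty$ and $|S^c|>0$.
\begin{enumerate}
\item If $Q$ satisfies \eqref{eq:sigma}, then $(S,Q)$ is a strong annihilating pair.
\item More generally, the same holds if $Q$ is bounded from $L^2$ to $L^p$ for some $p>2$ and $\norm{\chi_SQ}_{\rm ess}<1$.
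\end{enumerate}}

\medskip

For $X=\R^d$ and $V=0$, part (1) is the Amrein-Berthier theorem. On the circle, part (2) contains Zygmund's uniqueness theorem for lacunary series; compare Mikheev \cite{Mi}. New cases include the distorted Fourier transform in $\R^3$ and the Laplacian of a non-trapping asymptotically conic manifold (Corollaries \ref{cor:dist} and \ref{cor:conic}).

\medskip

In both theorems the missing symmetry is replaced by locality: $H$ preserves supports on both sides of the transform, and the associated wave equation has finite speed of propagation. Several ingredients are borrowed. The dimension count is that of \cite{AB}. Nazarov \cite{Na} introduced, for lacunary series, the scheme that leads from a recurrence between small translates to an approximate spectrum, and then to local approximation by exponential polynomials; see also \cite{NNS}. We carry out this scheme with the wave propagator. The new difficulty is that the propagator, unlike a translation, smears a rough set over a whole neighbourhood. The last step in the proof of Theorem B is the compactness-uniqueness argument of \cite{BLR}. The new point there is a regularity statement that holds for arbitrary measurable sets.

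Two limitations should be stated. The exponent in Theorem A cannot be smaller than $cN$, and we do not reach this order. Theorem B gives no estimate of the constant. In particular, it does not settle the conjecture, recalled in \cite{GJ1}, that the right exponent for the Fourier transform on $\R^d$ is $(|S||\Sigma|)^{1/d}$.

\medskip

Section 2 collects preliminary facts. Section 3 contains local inequalities for functions that almost satisfy a recurrence. Theorem A and its corollaries are proved in Section 4, and Theorem B in Section 5.

\section{Preliminaries}

\subsection{Generalities}
The letter $C$ denotes constants that may change from line to line. In Sections 2 and 3 they are absolute.

Suppose that $\norm{f}\le K\norm{f}_{S^c}$ for all $f\in\Ran Q$. Applying this to $Qf$, we obtain \eqref{eq:sap} with constant $K+1$. Such a $K$ exists if and only if $\norm{\chi_SQ}<1$.

\begin{lemma}\label{lem:count}
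Assume \eqref{eq:sigma} and let $|\Omega|<\infty$. Then $Q\chi_\Omega Q$ has trace at most $\sigma|\Omega|$. Moreover, there is a subspace $\mathcal E\subset\Ran Q$ of dimension at most $2\sigma|\Omega|$ such that $\norm{F}\le\sqrt2\norm{F}_{\Omega^c}$ for every $F\in\Ran Q$ orthogonal to $\mathcal E$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be orthonormal in $\Ran Q$. Applying \eqref{eq:sigma} to a countable dense set of their linear combinations gives $\sum|e_j|^2\le\sigma$ a.e. The trace bound follows. Take for $\mathcal E$ the span of the eigenvectors of $Q\chi_\Omega Q$ with eigenvalue larger than $1/2$.
\end{proof}

We will use the Tur\'an-Nazarov inequality \cite{Na}. Let $g=\sum_{j=1}^nc_je^{i\omega_jx}$ with real $\omega_j$, let $J$ be an interval and let $E\subset J$ have positive measure. Then $\sup_J|g|\le(C|J|/|E|)^{n-1}\sup_E|g|$. The subset of $E$ where $|g|^2\le2\norm{g}_E^2/|E|$ has measure at least $|E|/2$. Applying the inequality to this subset, we get
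\begin{equation}\label{eq:TN}
\norm{g}_J\le(C|J|/|E|)^n\norm{g}_E.
\end{equation}

\subsection{Generalized translations}
From here to the end of Section 4, $H$ is as in Theorem A. The operators $\cos(t\sqrt H)$ preserve $\Ran Q$, and they will play the role of translations.

\begin{lemma}\label{lem:wave}
Assume that $|V|\le L$ on an open interval $U\subset X$, and let $t\ge0$ satisfy $Lt^2\le1$. Then, for $f\in L^2(X)$ and almost every $x$ with $[x-t,x+t]\subset U$,
$$
\Big|\cos(t\sqrt H)f(x)-\frac{f(x+t)+f(x-t)}2\Big|\le Lt\int_{x-t}^{x+t}|f(y)|\d y.
$$
\end{lemma}

\begin{proof}
By density we may assume that $f\in\Dom H$. Then $u(y,s)=\cos(s\sqrt H)f(y)$ is continuous and solves $u_{ss}-u_{yy}=-Vu$ with data $(f,0)$. Put $u_0(y,s)=\frac12\big(f(y+s)+f(y-s)\big)$, and let $T(y,s)$ be the triangle with apex $(y,s)$ and base $[y-s,y+s]$. D'Alembert's formula reads
$$
(u-u_0)(y,s)=-\frac12\iint_{T(y,s)}Vu.
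$$
The triangle $T=T(x,t)$ has area $t^2$, and $\iint_T|u_0|\le t\int_{x-t}^{x+t}|f|$. Hence
$$
\sup_T|u-u_0|\le\frac{Lt}2\int_{x-t}^{x+t}|f|+\frac{Lt^2}2\sup_T|u-u_0|,
$$
and the last term can be absorbed.
\end{proof}

We also need the classical transmutation operator \cite[Section 1.2]{Ma}. Let $J=[-\rho,\rho]$, with $|V|\le L$ on $J$ and $L\rho^2\le1$. Every solution of $-u''+Vu=k^2u$ on $J$ can be written as
$$
u=g+Kg,\qquad Kg(x)=\int_{-x}^x\Gamma\Big(\frac{x+y}2,\frac{x-y}2\Big)g(y)\d y.
$$
Here $g$ solves $-g''=k^2g$ and has the same Cauchy data at $0$ as $u$. The kernel does not depend on $k$, and it satisfies
$$
\Gamma(a,b)=\frac12\int_0^aV+\int_0^a\!\!\int_0^bV(a'+b')\Gamma(a',b')\d b'\d a'.
$$
This equation gives $|\Gamma|\le L\rho$. Hence, for every interval $J'\subset J$ with the same centre as $J$,
\begin{equation}\label{eq:K}
\norm{Kg}_{J'}\le L|J|^2\norm{g}_{J'}.
\end{equation}
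By translation, the same is true for intervals with any centre.

\section{Local inequalities}

Let $m\ge2$ be an integer and let $t,\kappa>0$. We say that $f\in L^2(X)$ has property $R(m,t,\kappa)$ if, for every $r\in(0,t)$, there is a unit vector $a\in\C^{m+1}$ such that
\begin{equation}\label{eq:rec}
\Big\|\sum_{j=0}^ma_j\cos(jr\sqrt H)f\Big\|\le\kappa.
\end{equation}
We will show that such a function behaves locally like a sum of $m$ eigenfunctions. We start with these sums.

\begin{lemma}\label{lem:turan}
There is an absolute constant $C_1\ge2$ with the following property. Let $J$ be a compact interval on which $|V|\le L$. Let $u=u_1+\dots+u_m$, where $-u_l''+Vu_l=\lambda_l^2u_l$ on $J$ and $\lambda_l>0$.
\begin{enumerate}
\item If $L|J|^2\le1/2$ and $J'\subset J$ is a concentric interval, then $\norm{u}_J\le(C|J|/|J'|)^{2m}\norm{u}_{J'}$.
\item If $L|J|^2\le C_1^{-m}$ and $E\subset J$ satisfies $|E|\ge|J|/2$, then $\norm{u}_J\le C^m\norm{u}_E$.
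\end{enumerate}
\end{lemma}

\begin{proof}
We have $u=g+Kg$, where $g$ is a combination of the $2m$ exponentials $e^{\pm i\lambda_lx}$. By \eqref{eq:K}, the norms of $u$ and $g$ are comparable on $J$ and on $J'$. So (1) follows from \eqref{eq:TN}. For (2), we obtain from \eqref{eq:TN} and \eqref{eq:K} that
$$
\norm{g}_J\le C^m\norm{g}_E\le C^m\big(\norm{u}_E+L|J|^2\norm{g}_J\big).
$$
The last term can be absorbed if $C_1$ is large enough.
\end{proof}

Next we locate the spectrum of $f$. For $k,k'\ge0$ put
$$
\Theta(k,k')=\min(1,t|k-k'|)\,\min\big(1,t(k+k')\big).
$$

\begin{lemma}\label{lem:spec}
Let $f$ have property $R(m,t,\kappa)$ and let $\mu$ be the spectral measure of $\sqrt H$ associated with $f$. Then there are distinct $\lambda_1,\dots,\lambda_m>0$ such that
\begin{equation}\label{eq:spec}
\int\prod_{l=1}^m\Theta(k,\lambda_l)^2\d\mu(k)\le m^{Cm}\kappa^2.
\end{equation}
\end{lemma}

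\begin{proof}
The left-hand side of \eqref{eq:rec} is continuous in $r$. So, after replacing $\kappa$ by $2\kappa$, we may choose $a$ as a measurable function of $r$. Define the polynomial $q_r$, of degree at most $m$, by $q_r(\cos\theta)=\sum a_j\cos j\theta$. Then
$$
\max_{[-1,1]}|q_r|^2\ge\frac12,\qquad\int|q_r(\cos rk)|^2\d\mu(k)\le4\kappa^2.
$$

Let $r$ be uniformly distributed in $(0,t)$, and let $\omega\ne0$ and $0<\eta<1$. The event $|\sin(r\omega/2)|<\eta\min(1,t|\omega|)$ has probability at most $8\eta$, as one checks separately for $t|\omega|\le1$ and for $t|\omega|>1$. Fix distinct $k_0,\dots,k_m\ge0$ and take $\eta=1/(16m(m+1))$. We apply this bound to the $m(m+1)$ numbers $\omega=k_i\pm k_l$, $i<l$. It follows that, with probability at least $1/2$,
$$
|\cos rk_i-\cos rk_l|\ge2\eta^2\,\Theta(k_i,k_l)\qquad\text{for all }i\ne l.
$$
For such $r$, Lagrange interpolation at the points $\cos rk_i$ gives
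$$
\frac1{\sqrt2}\le\eta^{-2m}\sum_{i=0}^m\frac{|q_r(\cos rk_i)|}{\prod_{l\ne i}\Theta(k_i,k_l)}.
$$
For a finite family $(k_i)$ write $W\big((k_i)\big)=\prod_{i<l}\Theta(k_i,k_l)^2$. We square the last inequality, multiply it by $W(k_0,\dots,k_m)$ and average in $r$. This yields
$$
W(k_0,\dots,k_m)\le\frac{m^{Cm}}t\int_0^t\sum_{i=0}^m|q_r(\cos rk_i)|^2\,W\big((k_l)_{l\ne i}\big)\d r,
$$
which is trivially true also when two of the $k_i$ coincide. Put $D_n=\int W\d\mu^{\otimes n}$. Integrating, we get $D_{m+1}\le m^{Cm}\kappa^2D_m$. On the other hand,
$$
D_{m+1}=\int W(\lambda_1,\dots,\lambda_m)\Big(\int\prod_{l=1}^m\Theta(k,\lambda_l)^2\d\mu(k)\Big)\d\mu^{\otimes m}(\lambda).
$$
If $D_m>0$, then \eqref{eq:spec} therefore holds for some $\lambda$. If $D_m=0$, then $\mu$ is carried by fewer than $m$ points, and we include these among the $\lambda_l$. In both cases a small perturbation makes the $\lambda_l$ positive and distinct.
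\end{proof}

\begin{proposition}\label{prop:local}
Let $f$ have property $R(m,t,\kappa)$ and let $\ell\ge t$. There is $h\in L^2(X)$ with $\norm{h}\le(m\ell/t)^{Cm}\kappa$ such that the following holds for every compact interval $J\subset X$ with $|J|\le\ell$ and $|V|\le L$ on $J$.
\begin{enumerate}
\item If $L|J|^2\le1/2$ and $J'\subset J$ is a concentric interval, then
$$\norm{f}_J\le(C|J|/|J'|)^{2m}\big(\norm{f}_{J'}+\norm{h}_J\big).$$
\item If $L|J|^2\le C_1^{-m}$ and $E\subset J$ satisfies $|E|\ge|J|/2$, then
$$\norm{f}_J\le C^m\big(\norm{f}_E+\norm{h}_J\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\lambda_1,\dots,\lambda_m$ from Lemma \ref{lem:spec}. We will construct $h$ so that, whenever $L|J|^2\le1/2$, there is a function $u$ as in Lemma \ref{lem:turan} with $\norm{f-u}_J\le\norm{h}_J$. Both inequalities then follow from that lemma.

Let $U=\{k\ge0:\min_l|k-\lambda_l|<1/t\}$. It has at most $m$ components $U_c$, each of length at most $2m/t$. Put $f_0=\chi_{U^c}(\sqrt H)f$ and $f_c=\chi_{U_c}(\sqrt H)f$. Further, put
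$$
\gamma_l=\min(t^2,t/\lambda_l),\qquad h_c=\prod_{\lambda_l\in U_c}\gamma_l(H-\lambda_l^2)\,f_c.
$$
We have $\Theta(k,\lambda_l)=1$ unless $k$ and $\lambda_l$ lie in the same component of $U$. When they do,
$$
\gamma_l|k^2-\lambda_l^2|=t|k-\lambda_l|\,\frac{k+\lambda_l}{\max(\lambda_l,1/t)}\le2m(2m+2)\,\Theta(k,\lambda_l).
$$
Hence \eqref{eq:spec} gives $\norm{f_0}^2+\sum_c\norm{h_c}^2\le m^{Cm}\kappa^2$.

For $w\in L^2(J)$, let $G_lw$ be the solution of $-v''+(V-\lambda_l^2)v=w$ with zero Cauchy data at the left end of $J$. When $V=0$, the kernel of $G_l$ is bounded by $\min(|J|,1/\lambda_l)$. Since $L|J|^2\le1/2$, a Neumann series shows that in general
$$
\norm{G_l}\le2|J|\min(|J|,1/\lambda_l)\le2(\ell/t)^2\gamma_l.
$$
Let $v_c$ be obtained by applying successively to $h_c|_J$ the operators $\gamma_l^{-1}G_l$, $\lambda_l\in U_c$. Then $\norm{v_c}_J\le(2\ell^2/t^2)^m\norm{h_c}_J$. Moreover, $f_c-v_c$ is annihilated on $J$ by $\prod_{\lambda_l\in U_c}(-\mathrm{d}^2/\mathrm{d}x^2+V-\lambda_l^2)$. As the $\lambda_l$ are distinct, $f_c-v_c$ is a sum of solutions of the individual equations. We may therefore take $u=\sum_c(f_c-v_c)$ and
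$$
h=\sqrt{m+1}\,(2\ell^2/t^2)^m\Big(|f_0|^2+\sum_c|h_c|^2\Big)^{1/2}.
$$
This function $h$ does not depend on $J$ and has the required norm.
\end{proof}

\section{Sets of finite measure in dimension one}

\subsection{Proof of Theorem A}
In this subsection $C$ may depend on $A$; we set $A=0$ if $X=\R$. We may assume that $\sigma>0$. A dilation replaces $(\sigma,\sqrt M,|S|,A)$ by $(\tau\sigma,\tau\sqrt M,|S|/\tau,A)$, so we may also assume that $\sigma+\sqrt M=1$.

Put $Z=(0,1/4)$ if $X=\R^+$ and $Z=\emptyset$ if $X=\R$. After replacing $S$ by $S\cup Z$, we have
\begin{equation}\label{eq:S}
Z\subset S,\qquad|S|\le N.
\end{equation}
With $L=1+64A$, we have $|V|\le L$ on $(1/8,\infty)$, respectively on $\R$. We fix $m=\lceil24N\rceil$.

Let $\ell\le1/4$ be a dyadic number. A dyadic interval $J$ of length $\ell$ is called \emph{full} if $|S\cap J|>|J|/2$. Let $G_\ell=G_\ell(S)$ be the union of the full intervals of length $\ell$. Then $Z\subset G_\ell$ and $|G_\ell|\le2N$. By Lebesgue's density theorem, $|S\setminus G_\ell|\to0$ as $\ell\to0$.

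The next lemma shows that the part of $S$ which is not resolved at scale $\ell$ can be removed, provided it is small.

\begin{lemma}\label{lem:spread}
There are an absolute constant $C_2\ge1$ and a dyadic number $\ell_0$ with $m^{-Cm}\le\ell_0\le L^{-1/2}m^{-m/2}$ such that the following holds. Let $S$ satisfy \eqref{eq:S}, and let $f\in\Ran Q$ and $\eps>\norm{f}_{S^c}$. Let $\ell\le\ell_0$ be dyadic and assume that $|S\setminus G_\ell|\le1/12$. Then
$$
\norm{f}_{G_\ell^c}+\norm{f}_{G_{2\ell}^c}\le2m^{C_2m}\eps,
$$
and $f$ has property $R(m,\ell/m,4\sqrt m\,\eps)$.
\end{lemma}

\begin{proof}
Assume for now only that $\ell\le1/8$ and $4L\ell^2\le C_1^{-m}$. Fix $0<r<\ell/m$ and put
$$
\Omega=X\cap\Big(\big(G_\ell+[-\ell,\ell]\big)\cup\bigcup_{|j|\le m}\big((S\setminus G_\ell)+jr\big)\Big).
$$
Then $2\sigma|\Omega|\le12N+(2m+1)/6\le m$.

Let $x\notin\Omega$ and $0\le j\le m$. The points $x\pm jr$ are not in $S$. The interval $[x-\ell,x+\ell]$ does not meet $G_\ell$, and in particular $|V|\le L$ in a neighbourhood of it. Lemma \ref{lem:wave} and Young's inequality thus give
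$$
\big\|\cos(jr\sqrt H)f\big\|_{\Omega^c}\le\beta:=\eps+2L\ell^2\norm{f}_{G_\ell^c}.
$$
The second term of $\beta$ comes from the smearing of $S\setminus G_\ell$, and we will absorb it below.

The space $\mathcal E$ of Lemma \ref{lem:count} has dimension at most $m$. So there is a unit vector $a\in\C^{m+1}$ for which $F=\sum_{j=0}^ma_j\cos(jr\sqrt H)f$ is orthogonal to $\mathcal E$. Since $F\in\Ran Q$,
$$
\norm{F}\le\sqrt2\norm{F}_{\Omega^c}\le\sqrt{2(m+1)}\,\beta\le2\sqrt m\,\beta.
$$
Thus $f$ has property $R(m,\ell/m,2\sqrt m\,\beta)$.

We now apply Proposition \ref{prop:local} with $2\ell$ in place of $\ell$. It provides $h$ with $\norm{h}\le m^{C'm}\beta$, where $C'$ is absolute. A dyadic interval $J$ of length $\ell$ or $2\ell$ that is not full is disjoint from $Z$, so part (2) applies to it with $E=J\setminus S$. Summing the squares over these intervals, we find an absolute constant $C_2\ge1$ such that
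$$
\norm{f}_{G_\ell^c}+\norm{f}_{G_{2\ell}^c}\le m^{C_2m}\beta=m^{C_2m}\big(\eps+2L\ell^2\norm{f}_{G_\ell^c}\big).
$$
Let $\ell_0$ be the largest dyadic number with $4L\ell_0^2\le\min(C_1^{-m},m^{-C_2m})$. For $\ell\le\ell_0$ the last term can be absorbed. This gives the stated inequality, and then $\beta\le2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f\in\Ran Q$ and $\eps>\norm{f}_{S^c}$. It is enough to show that $\norm{f}\le e^{Cm^2\log m}\eps$.

\smallskip
\noindent\emph{Step 1: removing the fine structure of $S$.}
Let $\ell$ be the largest dyadic number such that $\ell\le\ell_0$ and $|S\setminus G_\ell|\le1/12$. If $\ell<\ell_0$, then $|S\setminus G_{2\ell}|>1/12$. The set $S'=S\cap G_{2\ell}$ still satisfies \eqref{eq:S}. By Lemma \ref{lem:spread},
$$
|S'|<|S|-\frac1{12},\qquad\norm{f}_{(S')^c}<3m^{C_2m}\eps.
$$
We repeat the argument with $S'$ in place of $S$. After at most $12N$ repetitions we must reach the case $\ell=\ell_0$, and we apply Lemma \ref{lem:spread} once more. We obtain a union $G$ of dyadic intervals of length $\ell_0$ and a number $\eps_1=e^{Cm^2\log m}\eps$ such that
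$$
|G|\le2N,\qquad\norm{f}_{G^c}\le\eps_1,\qquad f\text{ has property }R(m,\ell_0/m,\eps_1).
$$

\smallskip
\noindent\emph{Step 2: propagation through $G$.}
Let $\delta$ be the largest dyadic number with $\delta\le1/32$ and $32L\delta^2\le1$. It depends only on $A$, and $\ell_0\le\delta$. We apply Proposition \ref{prop:local} with $t=\ell_0/m$ and $\ell=4\delta$. Since $\log(1/\ell_0)\le Cm\log m$, it provides $h$ with $\norm{h}\le e^{Cm^2\log m}\eps$. Part (1) applies to every interval $J$ of length $4\delta$ centred in $X\setminus Z$.

Let $P\subset X\setminus Z$ be a dyadic interval of length $\delta$. If $P'$ is its right neighbour, we take $J$ concentric with $P'$. Then $P\subset J$, so that
$$
\norm{f}_P\le C^m\big(\norm{f}_{P'}+\norm{h}_J\big).
$$
If $P\not\subset G$, then $P$ contains a dyadic interval $J'$ of length $\ell_0$ that is disjoint from $G$. Taking $J$ concentric with $J'$, we again have $P\subset J$, and
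$$
\norm{f}_P\le(C/\ell_0)^{2m}\big(\norm{f}_{J'}+\norm{h}_J\big).
$$
Put $n=\lfloor2N/\delta\rfloor+1$. Among any $n$ consecutive dyadic intervals of length $\delta$, one is not contained in $G$. So we may use the first inequality fewer than $n$ times, and then the second one. Writing $P^*$ for the $(n+2)\delta$-neighbourhood of $P$ in $X$, we get
$$
\norm{f}_P\le e^{Cm^2\log m}\big(\norm{f}_{P^*\setminus G}+\norm{h}_{P^*}\big).
$$
Each point lies in at most $CN$ of the sets $P^*$. Summing the squares gives $\norm{f}_{X\setminus Z}\le e^{Cm^2\log m}\eps$.

Finally, \eqref{eq:sigma} gives $\norm{f}_Z^2\le\frac14\norm{f}^2$. Hence $\norm{f}\le2\norm{f}_{X\setminus Z}$, which completes the proof.
\end{proof}

\begin{remark}
Both terms in $N$ are needed. For $V=0$, Gaussians show that the constant is at least $e^{c\sigma|S|}$ for suitable large intervals. Next, let $V=M\chi_{\{|x|>1\}}$ with $M$ large, let $Q$ be the projection onto the ground state, and let $S=[-2,2]$. Then $\sigma$ stays bounded, while the constant is at least $e^{c\sqrt M}$.
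\end{remark}

\subsection{Two examples}
For $V$ integrable at infinity and real $k\ne0$, let $\psi_+(x,k)\sim e^{ikx}$ be the Jost solution of $-u''+Vu=k^2u$. Its Volterra equation gives the standard bound
\begin{equation}\label{eq:jost}
|\psi_+(x,k)|\le\exp\int_x^\infty\min(y,1/|k|)\,|V(y)|\d y.
\end{equation}

Let $\alpha\ge\beta\ge-1/2$ with $\alpha>-1/2$, and put $w(x)=(2\sinh x)^{2\alpha+1}(2\cosh x)^{2\beta+1}$. Let $\varphi_k$ be the Jacobi function and $c(k)$ the Harish-Chandra function. The Jacobi transform $\widehat f(k)=\int_0^\infty f\varphi_kw\d x$ is unitary from $L^2(w\d x)$ onto $L^2(\nu)$, where $\mathrm{d}\nu=(2\pi)^{-1}|c(k)|^{-2}\d k$ on $\R^+$; see \cite{Ko}.

\begin{corollary}\label{cor:jacobi}
Let $S,\Sigma\subset\R^+$ have finite Lebesgue measure and put $N=2+|S||\Sigma|$. Then
$$
\norm{f}_{L^2(w)}\le e^{CN^2\log N}\big(\norm{f}_{L^2(S^c,w)}+\|\widehat f\|_{L^2(\Sigma^c,\nu)}\big),
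$$
where $C$ depends only on $\alpha$ and $\beta$.
\end{corollary}

\begin{proof}
The kernel $\psi(x,k)=(2\pi)^{-1/2}w(x)^{1/2}\varphi_k(x)/|c(k)|$ defines a unitary operator on $L^2(\R^+)$. It turns multiplication by $k^2$ into a realization of $-\mathrm{d}^2/\mathrm{d}x^2+V$, where
$$
V(x)=\frac{\alpha^2-1/4}{\sinh^2x}-\frac{\beta^2-1/4}{\cosh^2x}.
$$
Thus \eqref{eq:V} holds with $M=0$, and it remains to check that $\psi$ is bounded. For $x\le\min(1,1/k)$, this follows from $|\varphi_k|\le1$ and $|c(k)|^{-1}\le C(1+k)^{\alpha+1/2}$. For $x\ge\min(1,1/k)$, it follows from \eqref{eq:jost} and the identity $w^{1/2}\varphi_k=c(k)\psi_+(\cdot,k)+c(-k)\psi_+(\cdot,-k)$, in which $|c(-k)|=|c(k)|$.
\end{proof}

Note that $S$ and $\Sigma$ may have infinite measure for $w\d x$ and for $\nu$.

\begin{corollary}\label{cor:short}
Let $V\in L^1\cap L^\infty(\R^+)$ be real, and let $\ff_V$ be the distorted sine transform of the Dirichlet realization $H$. Let $S,\Sigma\subset\R^+$ have finite measure and put $N=2+\big(|\Sigma|+\norm{V}_1+\norm{V}_\infty^{1/2}\big)|S|$. Then, with an absolute constant $C$,
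$$
\norm{f}\le e^{CN^2\log N}\big(\norm{f}_{S^c}+\norm{\ff_Vf}_{\Sigma^c}\big).
$$
\end{corollary}

\begin{proof}
Put $\tau=\norm{V}_1$. The kernel of $\ff_V$ is $\sqrt{2/\pi}\operatorname{Im}\big(e^{-i\vartheta(k)}\psi_+(x,k)\big)$ with $\vartheta$ real. By \eqref{eq:jost}, it is bounded by an absolute constant for $k>\tau$. If $u$ has spectrum in $(-\infty,\tau^2]$, then
$$
\norm{u}_\infty^2\le2\norm{u}\norm{u'}\le2\big(\tau^2+\norm{V}_\infty\big)^{1/2}\norm{u}^2.
$$
Let $Q$ be the spectral projection of $H$ for the set $(-\infty,\tau^2]\cup\{k^2:k\in\Sigma\}$. It satisfies \eqref{eq:sigma} with $\sigma=C\big(|\Sigma|+\tau+\norm{V}_\infty^{1/2}\big)$, and $\norm{f-Qf}\le\norm{\ff_Vf}_{\Sigma^c}$. Now apply Theorem A to $H+\norm{V}_\infty$.
\end{proof}

\section{A result on manifolds}

\subsection{Proof of Theorem B}
By bounded geometry we mean that the injectivity radius is positive and that the curvature tensor is bounded together with its covariant derivatives. Adding a constant to $V$, we assume that $H\ge1$. We will use three standard facts.
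\begin{itemize}
\item $\Dom H^j=W^{2j,2}(X)$, with equivalent norms \cite{Sh}.
\item The operators $\cos(t\sqrt H)$ propagate supports with speed at most $1$ \cite{Ch}.
\item A solution of $Hu=\lambda u$ that vanishes to infinite order at a point is zero \cite{Ar}.
\end{itemize}
Constants may now depend on $X$, $H$, $Q$ and $S$.

If \eqref{eq:sigma} holds, then $Q$ is bounded from $L^2$ to $L^4$, and $\chi_SQ$ is compact by Lemma \ref{lem:count}. So it suffices to prove part (2). Put $E=S^c$ and
$$
\mathcal N=\{f\in\Ran Q:f=0\text{ a.e. on }E\}.
$$
The hypotheses have two consequences. First, write $\chi_SQ$ as the sum of an operator of norm less than $1$ and a compact operator. We see that $\|\chi_SQ\chi_{(\tau_0,\infty)}(\sqrt H)\|<1$ for some $\tau_0$. Hence
\begin{equation}\label{eq:high}
\norm{w}\le C\big(\norm{w}_E+\|\chi_{[0,\tau_0]}(\sqrt H)w\|\big),\qquad w\in\Ran Q.
\end{equation}
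Second, let $\eta_r\ge0$ be uniformly bounded functions with $\int\eta_r\to0$ as $r\to0$. By H\"older's inequality and the $L^p$ bound,
\begin{equation}\label{eq:ui}
\int\eta_r|w|^2\le o(1)\norm{w}^2\qquad\text{uniformly for }w\in\Ran Q.
\end{equation}

\begin{proposition}\label{prop:reg}
$\mathcal N\subset\Dom H$.
\end{proposition}

\begin{proof}
Let $f\in\mathcal N$ with $\norm{f}=1$, and put $a(\tau)=\|\chi_{(\tau,\infty)}(\sqrt H)f\|$. We will show that $a(\tau)=O(\tau^{-3})$, which implies the proposition.

\smallskip
\noindent\emph{Step 1: reduction to a neighbourhood of $E$.}
For small $r>0$, let $\theta_r(x)=|S\cap B(x,3r)|/|B(x,3r)|$. Averages over small balls are uniformly bounded on $L^1(X)$, so $\theta_r\to\chi_S$ in $L^1$. With $\Omega_r=\{\theta_r\le1/2\}$, it follows that $|E\setminus\Omega_r|\to0$.

Choose a maximal $r$-separated family $(x_i)$ in $\Omega_r$ and put $B_i=B(x_i,3r)$. These balls have bounded overlap, and their union $Y_r$ contains every point at distance less than $2r$ from $\Omega_r$. If $y\in S\cap B_i$, then $B_i\subset B(y,6r)$, and so $1-\theta_{2r}(y)\ge c>0$. Since $\int_S(1-\theta_{2r})\to0$, we conclude that
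\begin{equation}\label{eq:small}
\sum_i|S\cap B_i|\to0\qquad\text{as }r\to0.
\end{equation}

Now put
$$
\zeta(k)=\Big(1-\frac{\sin(k/2)}{k/2}\Big)^2,\qquad w_r=\zeta(r\sqrt H)f\in\Ran Q.
$$
We have $\zeta(k)\le Ck^4$ for all $k$, and $\zeta(k)\ge c$ for $k\ge1$. The function $1-\zeta$ is bounded and is an integral of functions $\cos(tk)$ with $|t|\le1$. On $E$ we have $w_r=-(1-\zeta)(r\sqrt H)f$. Finite speed of propagation therefore gives $\norm{w_r}_{E\cap\Omega_r}\le C\norm{f}_{Y_r}$. By \eqref{eq:ui}, we also have $\norm{w_r}_{E\setminus\Omega_r}=o(1)\norm{w_r}$. Inserting these bounds into \eqref{eq:high}, we get, for small $r$,
\begin{equation}\label{eq:step1}
a(1/r)\le C\norm{w_r}\le C\norm{f}_{Y_r}+Cr^4.
\end{equation}

\smallskip
\noindent\emph{Step 2: $f$ is small on $Y_r$.}
Let $f=u+w$ with $u\in\Dom H^2$ and $w\in\Ran Q$. In normal coordinates on $B_i$, the Poincar\'e inequality gives a polynomial $p_i$ of degree at most $3$ with
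$$
\norm{u-p_i}_{B_i}\le Cr^4\norm{u}_{W^{4,2}(B_i)}.
$$
Since $|E\cap B_i|\ge|B_i|/2$, the Remez inequality for polynomials of degree at most $3$ gives
$$
\sup_{B_i}|p_i|\le C|B_i|^{-1/2}\norm{p_i}_{E\cap B_i}.
$$
On $E$ we have $p_i=(p_i-u)-w$. Hence
$$
\norm{p_i}_{S\cap B_i}\le C\theta_r(x_i)^{1/2}\big(\norm{u-p_i}_{B_i}+\norm{w}_{B_i}\big).
$$
As $f$ vanishes outside $S$ and $f=(u-p_i)+p_i+w$, we obtain
$$
\norm{f}_{B_i}\le C\norm{u-p_i}_{B_i}+C\theta_r(x_i)^{1/2}\norm{w}_{B_i}+\norm{w}_{S\cap B_i}.
$$
Put $\eta_r=\sum_i\big(\theta_r(x_i)\chi_{B_i}+\chi_{S\cap B_i}\big)$. These functions are uniformly bounded, and $\int\eta_r\to0$ by \eqref{eq:small}. Summing the squares and using \eqref{eq:ui}, we find
\begin{equation}\label{eq:step2}
\norm{f}_{Y_r}\le Cr^4\norm{H^2u}+o(1)\norm{w}.
\end{equation}
Neither $C$ nor the $o(1)$ depends on the decomposition $f=u+w$.

\smallskip
\noindent\emph{Step 3: conclusion.}
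Put $b(T)=\sup_{0<\tau\le T}\tau^3a(\tau)$, which is finite. Let $T=1/r$ and $0<\eps<1$, and take $u=\chi_{[0,\eps T]}(\sqrt H)f$. Then $\norm{w}=a(\eps T)\le(\eps T)^{-3}b(T)$, and
$$
\norm{H^2u}^2\le\int_0^{\eps T}8k^7a(k)^2\d k\le4(\eps T)^2b(T)^2.
$$
So \eqref{eq:step1} and \eqref{eq:step2} give
$$
T^3a(T)\le\frac CT+\big(C\eps+o(1)\eps^{-3}\big)b(T)\qquad\text{as }T\to\infty.
$$
Fix $\eps$ with $C\eps\le1/4$. There is then a $T_0$ such that $T^3a(T)\le1+b(T)/2$ for all $T\ge T_0$. As $b$ is non-decreasing, $b(T)\le\max\big(b(T_0),1+b(T)/2\big)$. Therefore $b$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem B]
The essential spectrum of $Q\chi_SQ$ lies strictly below $1$. So $\mathcal N$ is finite-dimensional, and $\norm{\chi_SQ}<1$ as soon as $\mathcal N=\{0\}$.

Let $f\in\mathcal N$. By Proposition \ref{prop:reg}, $f\in W^{2,2}(X)$. The gradient of a Sobolev function vanishes almost everywhere on the zero set of that function. Using this twice, we see that $Hf=0$ a.e. on $E$. Also $Hf\in\Ran Q$, because $Q$ commutes with $H$. Thus $H$ maps $\mathcal N$ into itself.

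If $\mathcal N\ne\{0\}$, it therefore contains an eigenfunction of $H$. This function is smooth, and all its derivatives vanish almost everywhere on $E$. Since $|E|>0$, it vanishes to infinite order at some point. It is then zero, a contradiction.
\end{proof}

\subsection{Two examples}
By the Sobolev embedding, the spectral projection of $H$ for a bounded interval always satisfies \eqref{eq:sigma}. So only high energies have to be checked.

\begin{corollary}\label{cor:dist}
Let $V\in C_c^\infty(\R^3)$ be real and let $\ff_V$ be the distorted Fourier transform of $-\Delta+V$. If $S,\Sigma\subset\R^3$ have finite measure, there is a constant $C$ such that, for every $f\in L^2(\R^3)$,
$$
\norm{f}\le C\big(\norm{f}_{S^c}+\norm{\ff_Vf}_{\Sigma^c}\big).
$$
\end{corollary}

\begin{proof}
The transform $\ff_V$ diagonalizes the positive part of $H$, and its kernel is given by the solutions $\psi(x,\xi)$ of the Lippmann-Schwinger equation \cite{Ik}. The free resolvent at energy $|\xi|^2$ has norm $O(1/|\xi|)$ on $L^2(\operatorname{supp}V)$. Hence $\norm{V\psi(\cdot,\xi)}$ is bounded for $|\xi|>\tau$, if $\tau$ is large. The kernel of the free resolvent is bounded by $1/|x-y|$, which is locally square integrable. So $\psi$ is bounded for $|\xi|>\tau$. Now apply part (1) of Theorem B to
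$$
Q=\chi_{(-\infty,\tau^2]}(H)+\ff_V^*\chi_{\Sigma\cap\{|\xi|>\tau\}}\ff_V.\qedhere
$$
\end{proof}

Restriction estimates were used in \cite{IJM} to produce strong annihilating pairs under a smallness condition. In the next result, finiteness is enough.

\begin{corollary}\label{cor:conic}
Let $X$ be a connected, non-trapping, asymptotically conic manifold of dimension $d\ge3$. Let $S\subset X$ have finite volume, and let $\Sigma\subset\R^+$ satisfy $\int_\Sigma k^{(d-1)/(d+1)}\d k<\infty$. Then $\big(S,\chi_\Sigma(\sqrt{-\Delta})\big)$ is a strong annihilating pair.
\end{corollary}

\begin{proof}
Put $p=2(d+1)/(d-1)$. By \cite{GHS}, the spectral measure of $\sqrt{-\Delta}$ at $k>0$ has norm at most $Ck^{(d-1)/(d+1)}$ from $L^{p'}$ to $L^p$. Hence $Q=\chi_\Sigma(\sqrt{-\Delta})$ is bounded from $L^2$ to $L^p$. Moreover, the norm of $Q\chi_{(\tau,\infty)}(\sqrt{-\Delta})$ from $L^2$ to $L^p$ tends to $0$ as $\tau\to\infty$. By H\"older's inequality, $\chi_SQ$ is the norm limit of the operators $\chi_SQ\chi_{[0,\tau]}(\sqrt{-\Delta})$, which are compact by Lemma \ref{lem:count}. So $\chi_SQ$ is compact, and part (2) of Theorem B applies.
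\end{proof}

\begin{remark}
We do not know whether $N^2\log N$ can be replaced by $N$ in Theorem A. The proof loses in two places. Step 1 pays a factor $m^{Cm}$ each time it removes a fixed amount of measure. Step 2 starts from the very small scale $\ell_0$, because we can prove part (2) of Lemma \ref{lem:turan} only on exponentially short intervals. It would be interesting to know whether that inequality remains true when $L|J|^2\le1/2$.
\end{remark}

\begin{thebibliography}{GHS}

\bibitem[AB]{AB} W. O. Amrein and A. M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. 24 (1977), 258--267.

\bibitem[Ar]{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem[BLR]{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

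\bibitem[Be]{Be} M. Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. 106 (1985), 180--183.

\bibitem[BM]{BM} N. Burq and I. Moyano, \emph{Propagation of smallness and control for heat equations}, J. Eur. Math. Soc. 25 (2023), 1349--1377.

\bibitem[Ch]{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem[GJ1]{GJ1} S. Ghobber and Ph. Jaming, \emph{Strong annihilating pairs for the Fourier-Bessel transform}, J. Math. Anal. Appl. 377 (2011), 501--515.

\bibitem[GJ2]{GJ2} S. Ghobber and Ph. Jaming, \emph{Uncertainty principles for integral operators}, Studia Math. 220 (2014), 197--220.

\bibitem[GHS]{GHS} C. Guillarmou, A. Hassell and A. Sikora, \emph{Restriction and spectral multiplier theorems on asymptotically conic manifolds}, Anal. PDE 6 (2013), 893--950.

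\bibitem[HJ]{HJ} V. Havin and B. J\"oricke, \emph{The uncertainty principle in harmonic analysis}, Springer, Berlin, 1994.

\bibitem[Ik]{Ik} T. Ikebe, \emph{Eigenfunction expansions associated with the Schroedinger operators and their applications to scattering theory}, Arch. Rational Mech. Anal. 5 (1960), 1--34.

\bibitem[IJM]{IJM} A. Iosevich, Ph. Jaming and A. Mayeli, \emph{Uncertainty principle, annihilating pairs and Fourier restriction}, Acta Math. Hungar. 178 (2026), 220--238.

\bibitem[Ja]{Ja} Ph. Jaming, \emph{Nazarov's uncertainty principles in higher dimension}, J. Approx. Theory 149 (2007), 30--41.

\bibitem[Ko]{Ko} T. H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in: Special functions: group theoretical aspects and applications, Reidel, Dordrecht, 1984, 1--85.

\bibitem[Ma]{Ma} V. A. Marchenko, \emph{Sturm-Liouville operators and applications}, Birkh\"auser, Basel, 1986.

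\bibitem[Mi]{Mi} I. M. Mikheev, \emph{On lacunary series}, Math. USSR-Sb. 27 (1975), 481--502.

\bibitem[Na]{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz 5 (1993), no. 4, 3--66; St. Petersburg Math. J. 5 (1994), 663--717.

\bibitem[NNS]{NNS} F. Nazarov, A. Nishry and M. Sodin, \emph{Log-integrability of Rademacher Fourier series, with applications to random analytic functions}, St. Petersburg Math. J. 25 (2014), 467--494.

\bibitem[PS]{PS} J. F. Price and A. Sitaram, \emph{Functions and their Fourier transforms with supports of finite measure for certain locally compact groups}, J. Funct. Anal. 79 (1988), 166--182.

\bibitem[Sh]{Sh} M. A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque 207 (1992), 35--108.

\end{thebibliography}

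\end{document}
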